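\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title[Solvability of a fourth-order dispersive flow]{Solvability of a fourth-order dispersive flow into almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the compact almost Hermitian manifolds on which the fourth-order dispersive flow of curves, arising from vortex filaments and spin chains, is locally well-posed for all values of its coefficients. For curves parametrized by the line, every target has this property. For closed curves, a target has it if and only if its universal cover is a product of a Hermitian symmetric space and round nearly K\"ahler six-spheres. On every other target the problem is ill-posed for all coefficients outside a quadric cone. On a K\"ahler manifold which is not locally symmetric no coefficient is exceptional, and generic data in an open set have no solution at all.
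\end{abstract}
\maketitle

\section{Introduction}
Let $(N,J,g)$ be a compact connected almost Hermitian manifold of real dimension $2n$, and let $\X$ be $\R$ or $\T=\R/2\pi\mathbb{Z}$. We consider curves $u(t,\cdot):\X\to N$ which move according to
\begin{align}
&u_t=aJ\nabla_x^3u_x+\{1+bg(u_x,u_x)\}J\nabla_xu_x+cg(\nabla_xu_x,u_x)Ju_x,\label{pde}\\
&u(0,x)=u_0(x).\label{data}
\end{align}
Here $\nabla$ is the Levi-Civita connection, and $a\ne0$, $b$, $c$ are real constants. When $N=\mathbb{S}^2$ and $3a+c=2b$, this is the continuum model of a Heisenberg chain with biquadratic exchange \cite{PDL}, and also a model of a vortex filament with deformable core \cite{Fu}.

The Schr\"odinger map equation and its third-order analogue are locally solvable on every compact almost Hermitian target, even for closed curves \cite{C1,CO1}. At fourth order the geometry of the target interferes. Chihara and Onodera \cite{CO2} solved \eqref{pde}-\eqref{data} for $\X=\R$ and K\"ahler $N$. They stressed the problem of relating existence theorems to the geometric setting, and noted that three derivatives may be lost when $\nabla J\ne0$. For $\X=\T$, Chihara's study of linear systems \cite{C2} singled out the Riemann surfaces of constant curvature. Onodera \cite{O1} proved existence and uniqueness on these surfaces, and gave a formal reason to expect failure on the others. In \cite{O2} he constructed closed solutions on locally Hermitian symmetric spaces for the companion equation
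\begin{equation}\label{pde2}
u_t=aJ\nabla_x^3u_x+\lambda J\nabla_xu_x+b'R(\nabla_xu_x,u_x)Ju_x+c'R(Ju_x,u_x)\nabla_xu_x .
\end{equation}
See \cite{O3} for uniqueness, and \cite{O4} for sufficient conditions for semilinear systems on $\T$. Our aim is to decide, in all dimensions and without the K\"ahler condition, which targets allow the flow to be solved.

We first fix the function spaces. Embed $N$ isometrically in $\R^d$. Let $H^{k+1}(\X;N)$ be the set of continuous curves with $u_x\in H^k(\X;\R^d)$, with the topology of convergence of differences in $H^{k+1}(\X;\R^d)$. The problem is \emph{locally well-posed in $H^{k+1}$} if every curve in this space has a neighborhood and a time $T>0$ such that each datum in the neighborhood has a unique solution in $C([-T,T];H^{k+1}(\X;N))$, depending continuously on the datum. Throughout, $k$ is an integer.

Our main results are as follows.

\begin{theorem}\label{thm:line}
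Let $\X=\R$ and $k\geqslant9$. For every compact almost Hermitian target, \eqref{pde}-\eqref{data} is locally well-posed in $H^{k+1}$.
\end{theorem}

\begin{theorem}\label{thm:circle}
Let $\X=\T$.
\begin{itemize}
\item[(i)] Suppose that the universal cover of $(N,J,g)$ is a product of a Hermitian symmetric space and round six-spheres with nearly K\"ahler structures. (Flat factors are allowed, and either kind of factor may be absent.) Then \eqref{pde}-\eqref{data} is locally well-posed in $H^{k+1}$ for all $a\ne0$, $b$, $c$ and $k\geqslant9$.
\item[(ii)] For any other target there is a nonzero quadratic form $\mathfrak{q}$ on $\R^3$ such that, when $\mathfrak{q}(a,b,c)\ne0$, the problem is not locally well-posed in $H^{k+1}$ for any $k\geqslant20$.
\item[(iii)] Suppose that $N$ is K\"ahler and not locally symmetric. For all $a\ne0$, $b$, $c$ and $k\geqslant20$, there is a nonempty open subset of $H^{k+1}(\T;N)$ in which every datum outside a meagre set has no solution bounded in $H^{k+1}$ on any interval $[0,T]$ or $[-T,0]$.
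\end{itemize}
\end{theorem}

Thus, among K\"ahler manifolds of any dimension, solvability for a single choice of coefficients characterizes the locally Hermitian symmetric spaces. Outside the K\"ahler class, the only new factor is the six-sphere.

Both theorems follow from a criterion for the more general equation
\begin{equation}\label{gen}
u_t=JF(u),\qquad F(u)=a\nabla_x^3u_x+\lambda\nabla_xu_x+\Theta(u_x,u_x)\nabla_xu_x .
\end{equation}
Here $\lambda\in\R$, and $\Theta(X,Y;Z,W)=g(\Theta(X,Y)Z,W)$ is any smooth tensor with
$\Theta(X,Y;Z,W)=\Theta(Y,X;Z,W)=\Theta(Z,W;X,Y)$.
Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. Put
$$
S_X=\tfrac12J(\nabla_XJ),\qquad D_X=\nabla_X-S_X .
$$
The map $S_X$ is skew-symmetric and anticommutes with $J$. The connection $D$ is the canonical Hermitian connection: $Dg=0$ and $DJ=0$. For an endomorphism $G$, let $G^+=\frac12(G-JGJ)$ be its complex-linear part, and let $G^-=G-G^+$. All traces are complex traces. Define symmetric endomorphisms $P(X)$ and $Q(X)$ by
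\begin{align*}
g(P(X)W,W)&=\tfrac{3a}{2}R(W,X,X,W)-\Theta(X,X;W,W)+\Theta(X,W;X,W),\\
g(Q(X)W,W)&=\tfrac a2(\nabla_XR)(W,X,X,W)+(\nabla_X\Theta)(X,W;X,W),
\end{align*}
and Hermitian endomorphisms
$$
\Omega(X)=\bigl(Q(X)+[P(X),S_X]\bigr)^+,\qquad
\Gamma(X)=\bigl(aR(\cdot,X)X+\Theta(X,X)-2aS_X^2\bigr)^+ .
$$
The cubic tensor $\Omega$ is the obstruction to solvability.

\begin{theorem}\label{thm:gen}
Consider the initial value problem for \eqref{gen}.
\begin{itemize}
\item[(i)] If $\X=\R$, or if $\Omega\equiv0$, it is locally well-posed in $H^{k+1}$ for $k\geqslant9$.
\item[(ii)] Let $\X=\T$. If $\tr(U\Omega(X))\ne0$ for some $X\in T_pN$ and some $U$ in the holonomy group of $D$ at $p$, then the nonexistence statement of Theorem~\ref{thm:circle}\,{\rm(iii)} holds for $k\geqslant20$.
\item[(iii)] Let $\X=\T$. If $\tr(\Gamma(Y)\Omega(X))\ne0$ for some $X,Y\in T_pN$, the problem is not locally well-posed in $H^{k+1}$ for any $k\geqslant20$.
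\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $N$ be K\"ahler, $\X=\T$ and $k\geqslant20$. Then \eqref{pde2} is locally well-posed in $H^{k+1}$ if and only if $(a-b'+2c')\nabla R=0$.
\end{corollary}

Some remarks are in order. If the holonomy of $D$ is complex irreducible, it spans all complex-linear maps by Burnside's theorem. In that case $\Omega\equiv0$ is necessary and sufficient for well-posedness on $\T$. Exceptional coefficients in Theorem~\ref{thm:circle}\,(ii) do occur: if $g$ has constant curvature $\kappa$ and $J$ is arbitrary, then \eqref{Om} below gives $\Omega\equiv0$ whenever $3a\kappa+c=2b$. We leave undecided the case in which $\Omega\not\equiv0$ but all the traces in Theorem~\ref{thm:gen} vanish. For \eqref{pde} this requires a non-K\"ahler target, reducible holonomy and coefficients on a quadric. The bounds on $k$ are not optimized; in the K\"ahler case \cite{CO2} needs only $k\geqslant6$.

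Everything is derived from the linearized equation. Up to order zero, its operator is $J$ times the sum of a symmetric operator and a first-order term. If the quadratic form of the symmetric operator is used as the energy, the loss of three derivatives never appears. The first-order term is treated by corrections which play the role of the gauge transforms of \cite{C1,C2,O1}. For ill-posedness we use geometric optics in the manner of Lax and Mizohata, on a logarithmic time scale as in \cite{Me}. Nonexistence caused by lower order terms is known for scalar dispersive equations on $\T$; see \cite{KO,Ts}. For systems of the present kind the holonomy decides which waves grow, and we have to construct curves on which it does not hide the obstruction.

Section~\ref{sec:lin} treats the linearized problem. Sections~\ref{sec:par} and \ref{sec:uni} prove Theorem~\ref{thm:gen}\,(i), which contains Theorem~\ref{thm:line}. Section~\ref{sec:ins} proves the rest of Theorem~\ref{thm:gen}. Section~\ref{sec:geo} deduces Theorem~\ref{thm:circle} and Corollary~\ref{cor}.

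\section{The Linearized Problem}\label{sec:lin}
Along a curve $u$ we write $q=u_x$, $\nabla=\nabla_x$, $D=D_x$ and $S=S_q$, so that $\nabla=D+S$. The $L^2$ product is $(\cdot,\cdot)$, and the $H^s$ norm is $\|\cdot\|_s$. The derivatives of an endomorphism field $G$ are written $(\nabla G)$ and $(DG)$.

\begin{lemma}\label{lem:var}
For a variation of $u$ with field $V=\p_su$,
$$
\nabla_sF(u)=LV+B\nabla V+Z_0V,\qquad L=a\nabla^4+\nabla H\nabla+A\nabla+\tfrac12(\nabla A).
$$
Here $H=aR(\cdot,q)q+\lambda+\Theta(q,q)$ and $B$ are symmetric and $A$ is skew-symmetric, so that $L$ is a symmetric operator. The fields $A$, $B$, $Z_0$ are polynomials in $q,\nabla q,\nabla^2q$ with smooth tensor coefficients. The field $B$ is at least quadratic in $(q,\nabla q)$, and
\begin{equation}\label{B}
B^+=\bigl(D(P(q)^+)\bigr)-\Omega(q).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal{R}=R(\cdot,q)q$. From $\nabla_sq=\nabla V$ and $\nabla_s\nabla=\nabla\nabla_s+R(V,q)$ we get
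$$
\nabla_s\nabla^3q=\nabla^4V+\nabla^2(\mathcal{R}V)+\nabla\bigl(R(V,q)\nabla q\bigr)+R(V,q)\nabla^2q .
$$
Hence, modulo terms of order zero in $V$, we have $\nabla_sF=a\nabla^4V+\nabla H\nabla V+B_1\nabla V$ with
$$
B_1W=a(\nabla\mathcal{R})W+aR(W,q)\nabla q-\bigl(\nabla(\Theta(q,q))\bigr)W+2\Theta(q,W)\nabla q .
$$
Let $B$ and $A$ be the symmetric and skew-symmetric parts of $B_1$. Define a symmetric $\Theta^\sharp$ by $g(\Theta^\sharp W,W)=\Theta(q,W;q,W)$. The symmetries of $R$ and $\Theta$ give
\begin{align*}
2R(W,q,\nabla q,W)&=g((\nabla\mathcal{R})W,W)-(\nabla_qR)(W,q,q,W),\\
2\Theta(q,W;\nabla q,W)&=g((\nabla\Theta^\sharp)W,W)-(\nabla_q\Theta)(q,W;q,W).
\end{align*}
Therefore $B=(\nabla(P(q)))-Q(q)$. Since $(\nabla P)=(DP)-[P,S]$ and $DJ=0$, we obtain \eqref{B}.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $a>0$ and $0\leqslant\ep\leqslant1$, and assume $\X=\R$ or $\Omega\equiv0$. Let $u(t,\cdot)$ be curves with $q\in C([0,T];H^9)$ and $u_t\in C([0,T];H^6)$. If $V\in C([0,T];H^6)\cap C^1([0,T];H^2)$ solves
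\begin{equation}\label{lin}
\nabla_tV=(J-\ep)(LV+B\nabla V)+ZV+f,
\end{equation}
then
$$
\|V(t)\|_2\leqslant C_0e^{C_1t}\Bigl(\|V(0)\|_2+C_1\int_0^t\|f(s)\|_2\,ds\Bigr).
$$
The constant $C_0$ depends only on $\sup_t\|q\|_5$, and $C_1$ only on $\sup_t(\|q\|_9+\|u_t\|_6+\|Z\|_{W^{2,\infty}})$.
\end{proposition}

\begin{proof}
We first find a symmetric field $M$, commuting with $J$, such that
\begin{equation}\label{M}
4(DM)=-B^+,\qquad |M|\leqslant C_0,\qquad |(D_tM)|\leqslant C_1 .
\end{equation}
If $\Omega\equiv0$, take $M=-P(q)^+/4$. If $\X=\R$, solve the equation in \eqref{M} with $M(t,0)=0$. Since $B$ is at least quadratic, $B^+$ and $(D_tB^+)$ are integrable in $x$. Thus $M$ is bounded. So is $(D_tM)$, because it vanishes at $x=0$ and its derivative
$-\frac14(D_tB^+)+[R^D(q,u_t),M]$ is integrable. Here $R^D$ is the curvature of $D$.

Write $\equiv$ for equality up to an error bounded by
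$C_1\|V\|_2(\|V\|_2+\|f\|_2+\ep\|LV\|_0)$, and put $I[G]=(GD^2V,D^3V)$. For the coefficients $G$ occurring below, integration by parts gives three rules:
\begin{itemize}
\item $(GD^iV,D^jV)\equiv0$ if $i+j\leqslant4$;
\item $(GD^iV,D^jV)\equiv(-1)^iI[G]$ if $i+j=5$;
\item $I[G]\equiv0$ if $G$ is symmetric.
\end{itemize}
The commutator $[\nabla_t,L]$ has order at most three, $(JLV,LV)=0$, and $JB^-$ is symmetric. Hence
\begin{equation}\label{e1}
\frac{d}{dt}\frac12(LV,V)\equiv(\nabla_tV,LV)\equiv-\ep\|LV\|_0^2+a(JBDV,D^4V)\equiv-\ep\|LV\|_0^2-aI[JB^+].
\end{equation}
Next, $L=aD^4+4aSD^3$ modulo operators of order two. This gives
$$
\frac{d}{dt}(MDV,DV)\equiv2a(MDV,JD^5V)+8a(MDV,JSD^4V).
$$
Integrate twice by parts in the first term. As $(MD^3V,JD^3V)=0$, it is equivalent to $-4aI[J(DM)]=aI[JB^+]$. As $JS$ is skew-symmetric, the second term is equivalent to $8aI[JSM]$. The skew-symmetric part of $JSM$ is $J\Sigma/2$, where $\Sigma=SM+MS$. Thus
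\begin{equation}\label{e2}
\frac{d}{dt}(MDV,DV)\equiv aI[JB^+]+4aI[J\Sigma].
\end{equation}
Finally $\Sigma$ is skew-symmetric, so
\begin{equation}\label{e3}
\frac{d}{dt}(\Sigma V,DV)\equiv-2(\Sigma DV,\nabla_tV)\equiv2a(J\Sigma DV,D^4V)\equiv-2aI[J\Sigma].
\end{equation}
Also $\frac{d}{dt}\|V\|_0^2\equiv0$. For large $C_0$, the energy
$$
\mathcal{E}=\tfrac12(LV,V)+(MDV,DV)+2(\Sigma V,DV)+C_0\|V\|_0^2
$$
is comparable to $\|V\|_2^2$, with constants depending only on $\|q\|_5$. By \eqref{e1}--\eqref{e3} we have $\mathcal{E}'\equiv-\ep\|LV\|_0^2$. This negative term absorbs the part of the error containing $\ep$, and Gronwall's inequality finishes the proof.
\end{proof}

\section{Parabolic Regularization and Uniform Estimates}\label{sec:par}
In this section and the next, $\X=\R$ or $\Omega\equiv0$. Changing the signs of $J,a,\lambda,\Theta$ simultaneously, we may assume $a>0$. Changing the sign of $J$ alone reverses time and preserves $\Omega$, so we may assume $t\geqslant0$.

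Let $r$ be smaller than the injectivity radius of $N$. Mollify $u_0$ and project the result to $N$. This gives a smooth curve $\gamma$ with $\gamma_x\in H^\infty$ and $u_0-\gamma\in H^{k+1}$, at distance less than $r/8$ from $u_0$. Take a smooth orthonormal frame $e_i$ along $\gamma$. We take it parallel if $\X=\R$, and periodic if $\X=\T$, which is possible since $N$ is oriented. Write
$$
u=\Phi(x,z)=\exp_{\gamma(x)}\Bigl(\sum z^ie_i(x)\Bigr),\qquad z\in\R^{2n},\quad|z|\leqslant r/2 .
$$
The regularized equation $u_t=(J-\ep)F(u)$ becomes a system
\begin{equation}\label{z}
z_t=\cN(z).
\end{equation}

To describe $\cN$, consider finite sums $G(z)$ of terms $h(x,z)[\p_x^{\alpha_1}z,\dots,\p_x^{\alpha_l}z]$. Here $\alpha_i\geqslant1$, the coefficient $h$ is bounded with all its derivatives, and $h(\cdot,0)\in H^\infty$ if $l=0$. We say that $G$ is of \emph{type} $(\omega,o)$ if $\sum\alpha_i\leqslant\omega$ and $\max\alpha_i\leqslant o$ in each term. Then
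$$
\cN(z)=a(\tilde J(x,z)-\ep)\p_x^4z+\text{(type $(4,3)$)},\qquad \tilde J^2=-1 .
$$
For $G$ of type $(\omega,o)$ and $\nu\geqslant1$, we have
\begin{equation}\label{GN}
\|G(z)\|_2\leqslant C(\|z\|_{W^{\nu,\infty}})\bigl(1+\|z\|_{2+\max(o,\omega-\nu)}\bigr).
\end{equation}
Indeed, after at most two differentiations, a term with at most one factor of order greater than $\nu$ is estimated directly. For the other terms, apply the Gagliardo--Nirenberg inequality to $\p_x^\nu z$.

Put $V=\Phi_zw$, and differentiate $u_t-(J-\ep)F(u)=\Phi_z(z_t-\cN(z))$ in the direction $w$. By Lemma~\ref{lem:var}, the equation $w_t=\cN'(z)w+f$ is equivalent to an equation of the form \eqref{lin} with source $\Phi_zf$. The coefficient $Z$ collects $(J-\ep)Z_0V$, $(\nabla_VJ)F$ and a multiple of $z_t-\cN(z)$. So if $z\in C([0,T];H^{10})$ solves \eqref{z}, Proposition~\ref{prop:lin} gives
\begin{equation}\label{w}
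\|w(t)\|_2\leqslant C_0e^{C_1t}\Bigl(\|w(0)\|_2+C_1\int_0^t\|f\|_2\,ds\Bigr),
\end{equation}
where $C_0=C_0(\sup\|z\|_6)$ and $C_1=C_1(\sup\|z\|_{10})$ do not depend on $\ep$.

For $\ep>0$, the eigenvalues $a(-\ep\pm i)$ of the leading coefficient make \eqref{z} uniformly parabolic. We use the standard local theory of quasilinear parabolic systems \cite{Am,Lu}: a datum in $H^\infty$ has a solution which is smooth in $t$ with values in $H^\infty$, and this solution continues as long as it stays in the chart and is bounded in $H^{10}$.

\begin{lemma}\label{lem:unif}
For each $K>0$ there is $T>0$ with the following property. If $0<\ep\leqslant1$, $z_0\in H^\infty$, $|z_0|\leqslant r/4$ and $\|z_0\|_{10}\leqslant K$, then the solution of \eqref{z} exists on $[0,T]$, satisfies $|z|\leqslant r/3$, and
\begin{equation}\label{tame}
\sup_{[0,T]}\|z\|_{4j+2}\leqslant C(j,K)\bigl(1+\|z_0\|_{4j+2}\bigr),\qquad j\geqslant2 .
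\end{equation}
\end{lemma}

\begin{proof}
We estimate the time derivatives $z_j=\p_t^jz$. By induction,
$$
z_j=a^j(\tilde J-\ep)^j\p_x^{4j}z+\text{(type $(4j,4j-1)$)}.
$$
Using \eqref{GN} with $\nu=1$ and interpolation, we get
\begin{equation}\label{ell}
\|z_j\|_2\leqslant C(1+\|z\|_{4j+2}),\qquad \|z\|_{4j+2}\leqslant C(1+\|z_j\|_2),
\end{equation}
with $C=C(j,\|z\|_6)$. Moreover $\p_tz_j=\cN'(z)z_j+f_j$, where $f_j$ is a sum of terms $\cN^{(l)}(z)[z_{j_1},\dots,z_{j_l}]$ with $l\geqslant2$, $j_i\geqslant1$ and $\sum j_i=j$. Since $j_i\leqslant j-1$, the term $f_j$ is of type $(4j+4,4j)$. By \eqref{GN} with $\nu=4$,
\begin{equation}\label{fj}
\|f_j\|_2\leqslant C(j,\|z\|_6)(1+\|z\|_{4j+2}).
\end{equation}

Suppose that $\|z\|_{10}\leqslant\Lambda$ and $|z|\leqslant r/2$ on $[0,T]$. Then $\|z(t)-z_0\|_6\leqslant C(\Lambda)T$. For small $T$ this gives $\|z\|_6\leqslant K+1$ and $|z|\leqslant r/3$. Now \eqref{w}, \eqref{ell} and \eqref{fj} with $j=2$ give
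$$
\|z(t)\|_{10}\leqslant C(K)e^{C(\Lambda)T}\bigl(1+C(\Lambda)T\bigr).
$$
Choose $\Lambda=8C(K)$, and then $T$ small. The right side is at most $\Lambda/2$, so a continuity argument proves existence on $[0,T]$ and the case $j=2$. The same three estimates and Gronwall's inequality give \eqref{tame} for $j>2$.
\end{proof}

\section{Uniqueness and Continuity}\label{sec:uni}
\begin{proof}[{\bf Proof of Theorem~\ref{thm:gen}\,(i)}]
Let $z,\tilde z\in C([0,T];H^{10})$ solve \eqref{z} with parameters $\ep,\tilde\ep\in[0,1]$, and put $w=\tilde z-z$. Then $w_t=\cN'(z)w+f$. Up to an error $O(|\ep-\tilde\ep|)$ in $H^2$, the source $f$ is a sum of products $\p_x^\alpha w\,\p_x^\beta w$ with $\alpha+\beta\leqslant4$ and with coefficients bounded in $W^{2,\infty}$. The $H^2$ norm of such a product is at most $C\|w\|_{L^\infty}\|w\|_6\leqslant C\|w\|_2$. Hence \eqref{w} gives
\begin{equation}\label{diff}
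\sup_{[0,T]}\|\tilde z-z\|_2\leqslant C\bigl(\|\tilde z(0)-z(0)\|_2+|\ep-\tilde\ep|\bigr).
\end{equation}
Two solutions with the same datum stay in a common chart for a short time, so \eqref{diff} proves uniqueness. Together with Lemma~\ref{lem:unif}, it also shows that for $z_0\in H^\infty$ the regularized solutions converge in every $C([0,T];H^s)$ as $\ep\to0$. The limit solves the equation with $\ep=0$ and satisfies \eqref{tame}.

To pass to data in $H^m$, $m=k+1\geqslant10$, we use the Bona--Smith argument in the form given in \cite{IT}. Let $|z_0|\leqslant r/5$ and $\|z_0\|_{10}\leqslant K$. Fix $m_1=4j+2>m$. For large $\nu$, let $z_0^\nu$ be the part of $z_0$ with frequencies at most $2^\nu$, and let $z^\nu$ be the corresponding solution on $[0,T]$. Put
$$
c_\nu=2^{-(m_1-m)\nu}\bigl(1+\|z_0^{\nu+1}\|_{m_1}\bigr)+2^{(m-2)\nu}\|z_0^{\nu+1}-z_0^\nu\|_2 .
$$
By Young's inequality for sequences, $z_0\mapsto(c_\nu)$ is continuous from $H^m$ to $\ell^2$. By \eqref{tame} and \eqref{diff},
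$$
\|z^{\nu+1}-z^\nu\|_{m_1}\leqslant C2^{(m_1-m)\nu}c_\nu,\qquad
\|z^{\nu+1}-z^\nu\|_2\leqslant C2^{-(m-2)\nu}c_\nu .
$$
Thus the part of $z^{\nu+1}-z^\nu$ with frequencies of size $2^l$ has $H^m$ norm at most $C2^{-|l-\nu|}c_\nu$. It follows that
$$
\sup_{[0,T]}\|z^{\nu'}-z^\nu\|_m^2\leqslant C\sum_{l\geqslant\nu}c_l^2,\qquad\nu'>\nu .
$$
So $z^\nu$ converges in $C([0,T];H^m)$ to a solution, uniformly on compact sets of data. Each $z^\nu$ depends continuously on $z_0$, by interpolation between \eqref{tame} and \eqref{diff}. Therefore so does the limit.
\end{proof}

\section{Instability of Closed Curves}\label{sec:ins}
Now let $\X=\T$, $\ep=0$ and $m=k+1\geqslant21$. For a closed curve $\gamma$, let $\tau_x$ be $D$-parallel transport from $\gamma(0)$ to $\gamma(x)$, and let $U=\tau_{2\pi}$ be the holonomy. Put
\begin{gather*}
\bar\Omega=\int_0^{2\pi}\tau_x^{-1}\Omega(\gamma_x)\tau_x\,dx,\qquad
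\bar\Gamma=\int_0^{2\pi}\tau_x^{-1}\Gamma(\gamma_x)\tau_x\,dx,\\
\Delta=\int_0^{2\pi}\tau_x^{-1}R^D(JF(\gamma),\gamma_x)\tau_x\,dx .
\end{gather*}
We call a smooth closed curve \emph{unstable} if there is a projection $\Pi$ with $\kappa_0:=\tr(\Pi\bar\Omega)\ne0$ of one of the following two kinds:
\begin{itemize}
\item[(A)] $\Pi$ is an eigenprojection of $U$;
\item[(B)] $U=I$, $\Delta=0$, and $\Pi$ is an eigenprojection of $\bar\Gamma$.
\end{itemize}
Let $\mathcal{F}_\Lambda$ be the set of data having a solution on $[0,1/\Lambda]$ with $L^\infty_tH^m$ norm at most $\Lambda$. This set is closed in $H^m(\T;N)$ by the Arzel\`a--Ascoli theorem.

\begin{proposition}\label{prop:ins}
An unstable curve is not an interior point of any $\mathcal{F}_\Lambda$.
\end{proposition}

Use the chart $\Phi$ centered at the unstable curve $\gamma$. For a solution of \eqref{z} we have $\p_t^jz=G_j(z)$, with $G_j$ of type $(4j,4j)$. Put
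$$
z^{\rm app}(t)=\sum_{j=1}^3\frac{t^j}{j!}G_j(0),\qquad u^{\rm app}=\Phi(x,z^{\rm app}).
$$
This is a smooth family of curves with $u^{\rm app}(0)=\gamma$ and $u^{\rm app}_t(0)=JF(\gamma)$. The operators $L$ and $B$ below are taken along it.

We complexify the pullback bundle and use the Hermitian extension of $(\cdot,\cdot)$, linear in the first variable. Write $\psi=\psi'+\psi''$, where $J\psi'=i\psi'$ and $J\psi''=-i\psi''$. The connection $D$ preserves these two components, and $S$ exchanges them. We identify the first component with $(TN,J)$. For sections, the symbol $O(\cdot)$ includes the same bound for each derivative in $x$.

\begin{lemma}\label{lem:wkb}
Let $l$ be the rank of $\Pi$. For integers $\xi$ with $|\xi|$ large, and for $0\leqslant t\leqslant|\xi|^{-1}\log|\xi|$, there are a row of sections $\Psi=(\psi^1,\dots,\psi^l)$ and an $l\times l$ matrix $\mu(t)$ such that
\begin{gather}
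\Psi=e^{i\xi x}O(1),\quad\nabla_t\Psi=e^{i\xi x}O(\log|\xi|),\quad J(L-B\nabla)\Psi=\Psi\mu+e^{i\xi x}O(1),\label{q1}\\
(J\psi^j,\psi^h)=i\delta_{hj},\qquad\mu+\mu^*=O(|\xi|),\qquad\operatorname{Re}\tr\mu=-\xi\Bigl(\frac{\kappa_0}{2\pi}+o(1)\Bigr).\label{q2}
\end{gather}
\end{lemma}

\begin{proof}
Let $U(t)$ be the holonomy of $u^{\rm app}(t)$. In case (A), let $e^{-2\pi i\alpha_0}$ be the eigenvalue belonging to $\Pi$. In case (B), put $\alpha_0=0$. Choose a smooth orthonormal basis $v(t)$ of the spectral subspace of $U(t)$ for the eigenvalues near $e^{-2\pi i\alpha_0}$. Then $Uv=ve^{-2\pi i\alpha}$, where $\alpha(t)$ is a smooth Hermitian matrix with $\alpha(0)=\alpha_0I$. The row $\Psi_0=\tau_xve^{i\alpha x}$ is periodic and pointwise orthonormal. It satisfies $\Psi_0''=0$ and $D\Psi_0=i\Psi_0\alpha$.

We have
$$
e^{-i\xi x}J(L-B\nabla)e^{i\xi x}=aJ\xi^4-4iaJ\nabla\xi^3-J(6a\nabla^2+H)\xi^2+\mathcal{L}_3\xi+\mathcal{L}_4,
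$$
where $\mathcal{L}_3$ and $\mathcal{L}_4$ are smooth differential operators independent of $\xi$. We look for
$$
\Psi=e^{i\xi x}\sum_{j=0}^3\xi^{-j}\Psi_j,\qquad\mu=ia\xi^4+4ia\alpha\xi^3+\mu_2\xi^2+\mu_3\xi .
$$
The last relation in \eqref{q1} holds provided that, for $j=1,2,3$,
\begin{equation}\label{rec}
a(J-i)\Psi_j-4iaJ\nabla\Psi_{j-1}-4ia\Psi_{j-1}\alpha=\Psi_0\mu_j+Y_j .
\end{equation}
Here $\mu_1=0$, $Y_1=0$, $Y_2=J(6a\nabla^2+H)\Psi_0$, and
$Y_3=J(6a\nabla^2+H)\Psi_1-\mathcal{L}_3\Psi_0+\Psi_1\mu_2$.

The second component of \eqref{rec} determines $\Psi_j''$ algebraically from the earlier terms. In particular $\Psi_1''=2iS\Psi_0$. The first component holds for $j=1$. For $j=2,3$ it reads
\begin{equation}\label{tra}
4a\bigl(D\Psi_{j-1}'-i\Psi_{j-1}'\alpha\bigr)-\Psi_0\mu_j=Y_j'-4aS\Psi_{j-1}'' .
\end{equation}
At $t=0$, the operator $D-i\alpha_0$ is skew-adjoint and elliptic, and its kernel is spanned by the entries of $\Psi_0$. So \eqref{tra} has a unique solution $(\Psi'_{j-1},\mu_j)$ with the entries of $\Psi_{j-1}'$ orthogonal to those of $\Psi_0$. Invertibility persists for small $t$, and the solution is smooth in $(t,x)$. Taking $\Psi_3'=0$, we obtain \eqref{q1}.

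In case (B) we must still restrict to the range of $\Pi$. Since $U(0)=I$, the derivative of $U(t)$ at $t=0$ is $\Delta$ up to sign. Hence $\alpha(t)=O(t^2)$ and $\p_t\alpha=O(t)$. At $t=0$ we have $(\nabla^2\Psi_0)'=S^2\Psi_0$, so the right side of \eqref{tra} for $j=2$ equals $i(H^+-2aS^2)\Psi_0$. Pairing with $\Psi_0$ gives
$$
\mu_2(0)=-i\bigl(\lambda+\bar\Gamma/2\pi\bigr).
$$
On our time interval, therefore,
$$
\xi^{-2}(\mu-ia\xi^4)=\mu_2(0)+O(|\xi|^{-1}\log^2|\xi|),
$$
and the time derivative of this matrix is $O(\log|\xi|)$. It has a Riesz projection $\Pi(t,\xi)=\Pi+o(1)$ with $\p_t\Pi(t,\xi)=O(\log|\xi|)$. Let the columns of $\mathsf{e}$ be an orthonormal basis of the range of $\Pi$. Then $\mu\Pi(t,\xi)\mathsf{e}=\Pi(t,\xi)\mathsf{e}\tilde\mu$ for some matrix $\tilde\mu$. Replace $\Psi$ by $\Psi\Pi(t,\xi)\mathsf{e}$ and $\mu$ by $\tilde\mu$. This preserves \eqref{q1}.

In both cases, the Hermitian matrix $G_{hj}=-i(J\psi^j,\psi^h)$ equals $2\pi I+o(1)$, and $\p_tG=O(\log|\xi|)$. Replace $\Psi$ by $\Psi G^{-1/2}$ and $\mu$ by $G^{1/2}\mu G^{-1/2}$. Then \eqref{q1} and the first relation in \eqref{q2} hold. Multiply the last relation in \eqref{q1} by $-J$ and pair it with $\psi^h$. This gives
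$$
\mu_{hj}=i(L\psi^j,\psi^h)+\xi(B\psi^j,\psi^h)+O(1).
$$
The first matrix on the right is skew-Hermitian, so $\mu+\mu^*=O(|\xi|)$. Up to $o(1)$, the section $\psi^j$ is $(2\pi)^{-1/2}e^{i(\xi+\alpha_0)x}\tau_xv^j$, where the $v^j$ form an orthonormal basis of the range of $\Pi$. The field $B^-$ contributes nothing to $(B\psi^j,\psi^j)$ at leading order. The first term of \eqref{B} contributes the derivative of a periodic function. Hence $\sum_j(B\psi^j,\psi^j)=-\kappa_0/2\pi+o(1)$, which proves \eqref{q2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ins}]
Choose the sign of $\xi$ so that $\xi\kappa_0>0$. Let $\mathcal{Y}(t,s)$ be the propagator of $y'=-\mu^*y$. By \eqref{q2} and Liouville's formula, there are constants $C_2\geqslant1$ and $\kappa_1>0$ such that, for $t\geqslant s$,
$$
\|\mathcal{Y}(t,s)\|\leqslant e^{C_2|\xi|(t-s)},\qquad\|\mathcal{Y}(t,0)\|\geqslant|\det\mathcal{Y}(t,0)|^{1/l}\geqslant e^{\kappa_1|\xi|t}.
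$$
Put $t_\xi=\log|\xi|/(2C_2|\xi|)$ and $\theta=\kappa_1/(4C_2)$. Then
\begin{equation}\label{Y}
\|\mathcal{Y}(t_\xi,s)\|\leqslant|\xi|^{1/2}\quad(0\leqslant s\leqslant t_\xi),\qquad\|\mathcal{Y}(t_\xi,0)\|\geqslant|\xi|^{2\theta}.
\end{equation}
Take a unit vector $\zeta\in\mathbb{C}^l$ at which the last norm is attained. Define a smooth datum $z_0$ by
$$
\Phi_z(x,0)z_0=2|\xi|^{-m-\theta}\operatorname{Re}(\Psi(0)\zeta).
$$
Then $\|z_0\|_m=O(|\xi|^{-\theta})\to0$.

Suppose that these data belong to $\mathcal{F}_\Lambda$ for all large $|\xi|$. The solutions stay in the chart for a time independent of $\xi$, and $w=z-z^{\rm app}$ is bounded in $H^m$. By the equation, $\p_t^4z$ is bounded in $H^{m-16}\subset H^5$. The maps $G_j$, $j\leqslant3$, are locally Lipschitz from $H^{17}$ to $H^5$. Taylor's formula therefore gives
\begin{equation}\label{low}
\|w(t)\|_5\leqslant C(t^4+\|z_0\|_{17})\leqslant C|\xi|^{-4}\log^4|\xi|,\qquad0\leqslant t\leqslant t_\xi .
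\end{equation}

We have $w_t=\cN'(z^{\rm app})w+f_1+f_2$. The residual $f_1=\cN(z^{\rm app})-z^{\rm app}_t$ is smooth and independent of $\xi$. The term $f_2$ is the quadratic Taylor remainder, and the Moser product estimate gives
$$
\|f_2\|_{m-4}\leqslant C\|w\|_{W^{4,\infty}}\leqslant C\|w\|_5 .
$$
The section $V=\Phi_z(x,z^{\rm app})w$ thus solves \eqref{lin} with $\ep=0$, a smooth $Z$, and $f=\Phi_z(f_1+f_2)$.

Put $y_h=(JV,\psi^h)$. We use repeatedly that $|(W,e^{i\xi x}O(1))|\leqslant C|\xi|^{-s}\|W\|_s$. First, it gives
\begin{equation}\label{up}
|y(t)|\leqslant C|\xi|^{-m}.
\end{equation}
Next, the adjoint of $L+B\nabla$ is $L-B\nabla$ modulo order zero. So \eqref{q1} and \eqref{low} give
$$
y_h'=-\bigl(V,(L-B\nabla)\psi^h\bigr)+O(|\xi|^{-m}\log^4|\xi|)=-(\mu^*y)_h+O(|\xi|^{-m}\log^4|\xi|).
$$
Finally $y(0)=|\xi|^{-m-\theta}(i\zeta+o(1))$, by \eqref{q2} and the oscillation of $e^{2i\xi x}$. Duhamel's formula and \eqref{Y} now yield
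$$
|y(t_\xi)|\geqslant\tfrac12|\xi|^{-m+\theta}-C|\xi|^{-m-1/2}\log^5|\xi| .
$$
This contradicts \eqref{up} for large $|\xi|$.
\end{proof}

It remains to produce unstable curves. An \emph{excursion} at $p$ in the direction $X$ is a curve $e(x)=\exp_p(\sigma(x)X)$ with $\sigma\in C_0^\infty(\R)$. It can be inserted into a closed curve on an interval where that curve equals $p$. It retraces its path, so it does not change the holonomy. If $\sigma$ is replaced by $\eta\sigma$, its contributions to $\bar\Omega$ and $\bar\Gamma$ are
\begin{equation}\label{exc}
\eta^3\Bigl(\Omega(X)\int\sigma'^3dx+O(\eta)\Bigr),\qquad\eta^2\Bigl(\Gamma(X)\int\sigma'^2dx+O(\eta)\Bigr).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gen}\,(ii)}]
Let $\mathcal{U}$ be the open set of curves in $H^m(\T;N)$ with $\tr(U^j\bar\Omega)\ne0$ for some $j\geqslant0$. Its smooth elements satisfy (A).

To see that $\mathcal{U}$ is nonempty, take a smooth loop with the given holonomy $U$ which equals $p$ near $x=0$. If $\tr(U\bar\Omega)=0$, insert a small excursion in the direction $X$ with $\int\sigma'^3dx\ne0$, just after $x=0$. By \eqref{exc} the trace becomes nonzero.

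Smooth curves are dense, so Proposition~\ref{prop:ins} shows that each closed set $\mathcal{F}_\Lambda$ is nowhere dense in $\mathcal{U}$. Every datum with a forward solution lies in $\bigcup_{\Lambda\in\mathbb{N}}\mathcal{F}_\Lambda$, which is therefore meagre in $\mathcal{U}$. Replacing $J$ by $-J$ conjugates the traces and leaves $\mathcal{U}$ unchanged. This treats negative times.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gen}\,(iii)}]
Local well-posedness would make every curve an interior point of some $\mathcal{F}_\Lambda$. So it suffices to find a curve satisfying (B). We insert finitely many excursions into the constant curve $p$. Then $U=I$, and their contributions to $\bar\Omega$, $\bar\Gamma$ and $\Delta$ add.

For an excursion $e$ in the direction $X$ we have $\Delta(e)=\Delta_4(e)+\Delta_2(e)$, where
$$
\Delta_4(e)=\int\bigl\{a\sigma''''\sigma'\rho(\sigma)+\sigma''\sigma'^3\tilde\rho(\sigma)\bigr\}dx,\qquad
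\Delta_2(e)=\lambda\int\sigma''\sigma'\rho(\sigma)\,dx .
$$
Here $\rho$ and $\tilde\rho$ are smooth endomorphism-valued functions determined by the geodesic $\exp_p(sX)$. Replacing $e(x)$ by $e(x/\ell)$, $\ell\ne0$, multiplies $\Delta_4$ by $\ell^{-4}\operatorname{sgn}\ell$. It multiplies $\Delta_2$ and $\bar\Omega$ by $\ell^{-2}\operatorname{sgn}\ell$.

Let $\mathcal{W}$ be the real span of all the $\Delta_4(e)$. We claim that $\Delta_2(e)\in\mathcal{W}$. Let $\chi$ be a real linear functional vanishing on $\mathcal{W}$. Take $\sigma$ equal to a constant $s$ on an interval, and add $\eta\varphi$ with $\varphi$ supported in that interval. The coefficient of $\eta^3$ in $\chi(\Delta_4)=0$ is
$$
a\chi(\rho'(s))\int\varphi\varphi'\varphi''''dx=\frac{5a}{2}\chi(\rho'(s))\int\varphi'\varphi''^2dx .
$$
The last integral is nonzero for suitable $\varphi$. Thus $\chi\circ\rho$ is constant, and $\chi(\Delta_2(e))=0$. This proves the claim.

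By \eqref{exc}, there is an excursion $e_0$ in the direction $X$, supported in $(0,1)$, with $\tr(\Gamma(Y)\bar\Omega(e_0))\ne0$. Choose excursions $e_1,\dots,e_h$ such that the $\Delta_4(e_j)$ form a basis of $\mathcal{W}$. For small $\ell>0$, insert $e_0$ together with disjoint translates of $e_j(x/\ell)$ and $e_j(-x/(\ell(1+s_j)))$ in $(1,2)$. The condition $\Delta=0$ becomes the following equation in $\mathcal{W}$:
$$
\ell^4\Delta(e_0)+\sum_{j=1}^h\Bigl\{\bigl(1-(1+s_j)^{-4}\bigr)\Delta_4(e_j)+\ell^2\bigl(1-(1+s_j)^{-2}\bigr)\Delta_2(e_j)\Bigr\}=0 .
$$
The implicit function theorem gives a solution with $s_j=O(\ell^4)$. The resulting curve has $\bar\Omega=\bar\Omega(e_0)+O(\ell^2)$. So $\tr(\Gamma(Y)\bar\Omega)\ne0$ for small $\ell$.

If $\tr(\bar\Gamma\bar\Omega)=0$, insert in $(2,3)$ a small excursion in the direction $Y$ which is even about its center. By symmetry it changes neither $\Delta$ nor $\bar\Omega$. By \eqref{exc} it makes $\tr(\bar\Gamma\bar\Omega)$ nonzero. Some eigenprojection $\Pi$ of $\bar\Gamma$ then has $\tr(\Pi\bar\Omega)\ne0$, which is (B).
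\end{proof}

\section{Geometry of the Obstruction}\label{sec:geo}
Equation \eqref{pde} is \eqref{gen} with $\lambda=1$ and
$$
\Theta(X,Y;Z,W)=bg(X,Y)g(Z,W)+\tfrac c2\{g(X,Z)g(Y,W)+g(X,W)g(Y,Z)\}.
$$
Then $\nabla\Theta=0$, and
$$
g(P(X)W,W)=\tfrac{3a}2R(W,X,X,W)+\bigl(\tfrac c2-b\bigr)\bigl\{|X|^2|W|^2-g(X,W)^2\bigr\}.
$$
Let $\{\cdots\}^+$ denote the mean of the values at $W$ and $JW$. We obtain
\begin{equation}\label{Om}
\begin{gathered}
\Omega=a\Omega_0+(c-2b)\Omega_1,\qquad g(\Omega_1(X)W,W)=\{g(S_XX,W)g(X,W)\}^+,\\
g(\Omega_0(X)W,W)=\bigl\{\tfrac12(\nabla_XR)(W,X,X,W)+3R(S_XW,X,X,W)\bigr\}^+ .
\end{gathered}
\end{equation}

Recall that $N$ is \emph{nearly K\"ahler} if $S_XX=0$ for all $X$. In this section $x,y,z,v,w$ denote vectors of type $(1,0)$. On a nearly K\"ahler manifold $g(S_XY,Z)$ is a three-form, $S_x\bar y=0$, and $S_xy$ has type $(0,1)$. We use three published results.
\begin{itemize}
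\item Gray's identity \cite{Gr}: on a nearly K\"ahler manifold,
\begin{equation}\label{gray}
R(X,Y,Z,W)-R(X,Y,JZ,JW)=-g\bigl((\nabla_XJ)Y,(\nabla_ZJ)W\bigr).
\end{equation}
\item Kirichenko's theorem \cite{Ki}: on a nearly K\"ahler manifold, $DS=0$.
\item The skew-torsion holonomy theorem \cite{OR,Na}: let $g(S_XY,Z)$ be a nonzero three-form on a Euclidean space $E$, and suppose that the Lie algebra generated by the $S_X$ acts irreducibly. Then either this algebra is $\mathfrak{so}(E)$, or $(X,Y)\mapsto S_XY$ is a Lie bracket.
\end{itemize}

\begin{lemma}\label{lem:nk}
$\Omega_0=\Omega_1=0$ if and only if $N$ is nearly K\"ahler and $\nabla R=0$. In this case each $S_X$, acting as a derivation, annihilates $R$.
\end{lemma}

\begin{proof}
The vector $S_XX$ is orthogonal to $X$ and $JX$. Taking $W=X+S_XX$ in \eqref{Om} shows that $\Omega_1=0$ exactly when $N$ is nearly K\"ahler. Assume this from now on.

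By \eqref{gray}, $R$ vanishes unless two of its arguments have type $(1,0)$ and two have type $(0,1)$. Write $\nabla_XR=D_XR+S_X\cdot R$, and count types in all five arguments. The tensor $DR$ has only the types $(3,2)$ and $(2,3)$. The tensor $S\cdot R$ has only the types $(4,1)$ and $(1,4)$. Thus $\nabla R=0$ if and only if both vanish. We also see that
\begin{equation}\label{van}
(\nabla_{\bar z}R)(x,y,v,w)=0,\qquad(\nabla_{\bar z}R)(x,y,v,\bar w)=0 .
\end{equation}
Since $S_XX=0$, we have $(S_X\cdot R)(W,X,X,W)=-2R(S_XW,X,X,W)$. Hence
$$
g(\Omega_0(X)W,W)=\bigl\{(\tfrac12D_XR-S_X\cdot R)(W,X,X,W)\bigr\}^+ .
$$
So $\nabla R=0$ implies $\Omega_0=0$.

Conversely, let $\Omega_0=0$. The operation $\{\cdots\}^+$ retains the part of type $(1,1)$ in $W$. In the variable $X$, the first term then has the types $(2,1),(1,2)$, and the second has the types $(3,0),(0,3)$. All four parts vanish separately. Setting $W=X$ in the first term, and polarizing the second in $W$, we get
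\begin{equation}\label{two}
(\nabla_xR)(x,\bar x,x,\bar x)=0,\qquad(\nabla_xR)(\bar z,x,x,w)=0 .
\end{equation}

Consider the type $(3,2)$. The second Bianchi identity and \eqref{van} give $(\nabla_xR)(\bar z,\bar w,y,v)=0$. The two Bianchi identities then show that $(\nabla_xR)(y,\bar z,v,\bar w)$ is symmetric in $x,y,v$ and in $\bar z,\bar w$. It vanishes by polarizing the first equation in \eqref{two}.

For the type $(4,1)$, put $\Xi(x,y,v,w)=(\nabla_xR)(\bar z,y,v,w)$. By \eqref{van} and the second Bianchi identity, $\Xi$ is symmetric in $x,y$. Polarizing $\Xi(x,x,x,w)=0$ gives
$$
2\Xi(x,v,x,w)+\Xi(x,x,v,w)=0 .
$$
The first Bianchi identity gives $\Xi(x,v,x,w)-\Xi(x,w,x,v)=\Xi(x,x,v,w)$. Antisymmetrizing the displayed equation in $v,w$, we obtain $4\Xi(x,x,v,w)=0$. So $\Xi=0$. Together with \eqref{van} and complex conjugation, this proves $\nabla R=0$.
\end{proof}

\begin{lemma}\label{lem:split}
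$N$ is nearly K\"ahler and locally symmetric if and only if its universal cover has the form in Theorem~\ref{thm:circle}\,{\rm(i)}.
\end{lemma}

\begin{proof}
Such a product is nearly K\"ahler and symmetric. For the converse, let $\mathfrak{g}\subset\mathfrak{so}(T_pN)$ be generated by the $S_X$. Decompose
$$
T_pN=E_0\oplus E_1\oplus\dots\oplus E_l
$$
orthogonally, where $E_0$ is the kernel of $\mathfrak{g}$ and the other summands are irreducible. If $X\in E_i$ and $Y\in E_j$ with $i\ne j$, then $S_XY=-S_YX$ lies in $E_i\cap E_j=0$. Hence $\mathfrak{g}=\bigoplus\mathfrak{g}_j$, where $\mathfrak{g}_j$ acts only on $E_j$, and the decomposition is unique up to order.

For $j\geqslant1$, the space $E_j$ is spanned by the images of the $S_X$ with $X\in E_j$. It is $J$-invariant because $JS_X=-S_XJ$. Thus $E_0$ is $J$-invariant too. Since $DS=0$, the $E_j$ extend to $D$-parallel distributions on the universal cover. They are invariant under $S$, and so they are $\nabla$-parallel. De Rham's theorem splits the cover into almost Hermitian factors $N_0\times\dots\times N_l$. The factor $N_0$ is K\"ahler and symmetric.

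Let $j\geqslant1$. If $S$ were a Lie bracket on $E_j$, the Jacobi identity for $x,y,\bar z$ would give $S_{\bar z}S_xy=0$. Then $S_xy$ would lie in the kernel of $\mathfrak{g}_j$, which forces $S=0$ on $E_j$. This is impossible, so $\mathfrak{g}_j=\mathfrak{so}(E_j)$. By Lemma~\ref{lem:nk}, this algebra annihilates $R$, so $N_j$ has constant curvature. Taking $Z=Y$ and $W=X$ in \eqref{gray} shows that the curvature is positive. Thus $N_j$ is a round sphere with a non-K\"ahler almost Hermitian structure. By the theorem of Borel and Serre that only $\mathbb{S}^2$ and $\mathbb{S}^6$ are almost complex spheres, $N_j=\mathbb{S}^6$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:circle}}]
Part (i) follows from Lemmas~\ref{lem:nk} and \ref{lem:split} and Theorem~\ref{thm:gen}\,(i).

For (ii), the same lemmas give $X\in T_pN$ such that $\Omega_0(X)$ and $\Omega_1(X)$ are not both zero. For a unit vector $Y\in T_pN$, let $\Pi_Y$ be the projection onto its complex line. Then
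$$
\Gamma(Y)=a\Gamma_0(Y)+bI+\tfrac c2\Pi_Y,
$$
where $\Gamma_0$ is independent of $a,b,c$. So $\mathfrak{q}(a,b,c)=\tr(\Gamma(Y)\Omega(X))$ is a quadratic form. Its coefficient of $c^2$ is $\frac12g(\Omega_1(X)Y,Y)$. If $\Omega_1(X)=0$, its coefficient of $ac$ is $\frac12g(\Omega_0(X)Y,Y)$. Hence $\mathfrak{q}\ne0$ for a suitable $Y$, and Theorem~\ref{thm:gen}\,(iii) applies.

For (iii), we have $S=0$ and $D=\nabla$. The K\"ahler identity
$$
R(W,X,X,W)+R(JW,X,X,JW)=R(X,JX,JW,W)
$$
gives
$$
\Omega(X)=a\Omega_0(X)=\tfrac a4J(\nabla_XR)(X,JX).
$$
By Lemma~\ref{lem:nk}, this is nonzero for some $X$. The endomorphism $(\nabla_XR)(X,JX)$ belongs to the holonomy Lie algebra. So $\Omega(X)$ lies in the complex span of the holonomy group. Since $\tr(\Omega(X)^2)>0$, some holonomy element $U$ has $\tr(U\Omega(X))\ne0$. Now apply Theorem~\ref{thm:gen}\,(ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor}}]
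On a K\"ahler manifold, \eqref{pde2} is \eqref{gen} with
$$
\Theta(X,Y;Z,W)=\tfrac{b'}2\{R(Z,X,Y,W)+R(Z,Y,X,W)\}+c'R(JX,Y,Z,JW).
$$
This tensor has the required symmetries, and
$$
\Theta(X,W;X,W)=-\tfrac{b'}2R(W,X,X,W)+c'R(JW,X,X,JW).
$$
Hence $\Omega=(a-b'+2c')\Omega_0$. If this vanishes, Theorem~\ref{thm:gen}\,(i) applies. Otherwise the preceding proof gives nonexistence. By Lemma~\ref{lem:nk}, $\Omega_0=0$ is equivalent to $\nabla R=0$.
\end{proof}

\end{document}
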